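\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\title{A damped oscillator and the spherical Bernstein problem in $\mathbb{S}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the unit sphere $\mb S^4$ contains a non-equatorial minimal hypersphere, a minimal hypertorus and a minimal $S^1\times S^2$, all embedded and invariant under the suspended Hopf action. Wang--Wang--Zhou obtained this statement from equivariant min-max theory. We observe that the profile curve of a torus-invariant minimal hypersurface carries an exact damped oscillator whose phase increases at a definite rate. The hypersphere and the hypertorus both come from the intermediate value theorem for this phase.
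\end{abstract}

\maketitle

\section{Introduction}

Bernstein's problem on entire minimal graphs leads, by blowing down, to minimal cones, and hence to closed minimal hypersurfaces of round spheres. In this setting Chern \cite{Chern} asked whether the simplest topology forces the simplest geometry.

\begin{question}[Spherical Bernstein Problem]
Must an embedded minimal hypersurface of $\mb S^n$ that is diffeomorphic to $S^{n-1}$ be totally geodesic?
\end{question}

Almgren \cite{Almgren} and Calabi \cite{Calabi} showed that it must when $n=3$. Hsiang \cite{HsiangI,HsiangII} found counterexamples for $n=4$ and several other values of $n$, and Tomter \cite{Tomter} for all even $n\geq4$. A computer-assisted construction for odd $n\geq 9$ was recently reported by Qin--Wang--Zhou \cite{QWZ}.

In this paper, we give an elementary proof of the following result of Wang--Wang--Zhou \cite[Theorem 1.2]{WWZ}.

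\begin{theorem}\label{Thm: main}
Regard $\mb S^4$ as the unit sphere of $\mb R\times\mb C^2$, with the circle action $e^{i\theta}\cdot(x,z_1,z_2)=(x,e^{i\theta}z_1,e^{i\theta}z_2)$. Each of $S^3$, $T^3$ and $S^1\times S^2$ has a smooth minimal embedding into $\mb S^4$ with $S^1$-invariant image, and for $S^3$ the image can be chosen not to be an equator.
\end{theorem}

\begin{remark}
Our examples are invariant under the torus $T^2$ that rotates $z_1$ and $z_2$ independently. They also have the extra symmetries obtained in \cite{WWZ}: the first two are preserved by $(x,z_1,z_2)\mapsto(-x,-\bar z_2,\bar z_1)$, and the third by $(x,z_1,z_2)\mapsto(-x,\bar z_1,\bar z_2)$. The general min-max theory of \cite{WWZ}, and its applications to other metrics, are not treated here.
\end{remark}

\subsection{Earlier constructions}
The proof in \cite{WWZ} rests on a regularity theory for equivariant min-max, genus bounds and a multiplicity one theorem. A shorter route is already in the literature. Since the circle lies in $T^2$, Theorem \ref{Thm: main} follows by combining Hsiang's hyperspheres \cite{HsiangI}, the hypertorus of Carlotto--Schulz \cite{CS} and a Clifford hypersurface.

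The work then lies in an ordinary differential equation. Hsiang solves a singular initial value problem at the boundary of the orbit space and, after a blow-up, appeals to the analysis of Bombieri--De Giorgi--Giusti \cite{BDG}. Carlotto--Schulz shoot from the interior. They obtain the hypertorus from a priori estimates at both ends of a family of trajectories, and they recover hyperspheres from their further study of immersed hypertori \cite[\S\S 3, 4]{CS}. More general versions of the hypertorus are due to Firester--Tsiamis \cite{FT}, through capillary cones, and to Lai--Wei \cite{LW}, through shooting and a blow-up analysis.

\subsection{The oscillator}
We use the same reduction, and we look for curves with the same symmetries as in \cite{CS}. The simplification comes from one identity. Along a profile curve, parametrized by arclength in conformal coordinates, the function $y=(|z_1|^2-|z_2|^2)/(|z_1|^2+|z_2|^2)$ satisfies
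\begin{equation}\label{Eq: oscillator}
y''-p\,y'+4y=0,\qquad |p|\leq3.
\end{equation}
This holds exactly, however close the curve comes to the singular orbits. Because $3<4$, the Pr\"ufer phase \cite{Prufer} of $y$ increases at rate at least $1/2$. This bound takes the place of the singular initial value problem, the blow-ups and the a priori estimates above.

Several of our tools have appeared before. The conformal coordinates are used in \cite{LW,CLW2}. The monotone quantity $J$ of Lemma \ref{Lem: phase}, and the way it is used in Step 1 of Proposition \ref{Prop: torus}, are in Cheng--Lai--Wei \cite[Lemma 3.2]{CLW1}. The closest relatives of \eqref{Eq: oscillator} that we know are also theirs. In \cite[\S 6]{CLW1} they apply a Pr\"ufer angle to a linear equation for a different angular function, to rule out hyperspheres in higher dimensions. The proof of \cite[Lemma 3.3]{CLW2} contains an equation for $y$ in another parameter, with a nonlinear right-hand side.

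\subsection{Outline}
Section \ref{Sec: preliminary} derives the profile equation, the oscillator, and smoothness at the singular orbits. Section \ref{Sec: proof} constructs the three hypersurfaces. Beyond the basic theory of ordinary differential equations, we quote only the smoothness of $C^2$ minimal graphs.

\section{Preliminary}\label{Sec: preliminary}

\subsection{Equivariant reduction}
Let $Q=\mb R\times(-\frac\pi4,\frac\pi4)$, and define $F:\overline Q\times T^2\to\mb S^4$ by
\[
F(t,\phi,\theta_1,\theta_2)=\left(\tanh t,\ \sech t\,\cos(\tfrac\pi4-\phi)\,e^{i\theta_1},\ \sech t\,\sin(\tfrac\pi4-\phi)\,e^{i\theta_2}\right).
\]
It maps $Q\times T^2$ diffeomorphically onto $\{z_1z_2\neq0\}$, and the round metric pulls back to
\[
\sech^2t\,\left(dt^2+d\phi^2+\cos^2(\tfrac\pi4-\phi)\,d\theta_1^2+\sin^2(\tfrac\pi4-\phi)\,d\theta_2^2\right).
\]
A curve $\gamma\subset\overline Q$ lifts to the $T^2$-invariant, hence $S^1$-invariant, set $\Sigma_\gamma=F(\gamma\times T^2)$. Its volume is $2\pi^2\int_\gamma W\,ds$, where $W=\sech^3t\cos2\phi$ and $s$ is Euclidean arclength.

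The mean curvature of $\Sigma_\gamma$ is constant on orbits, so minimality can be tested on invariant variations (cf. Hsiang--Lawson \cite{HL}). Thus, for a curve $\gamma\subset Q$ with tangent $(\cos\alpha,\sin\alpha)$ and normal $\nu=(-\sin\alpha,\cos\alpha)$, the lift is minimal if and only if $\alpha'=\partial_\nu\log W$. That is,
\begin{equation}\label{Eq: ODE}
t'=\cos\alpha,\qquad \phi'=\sin\alpha,\qquad \alpha'=3\tanh t\,\sin\alpha-2\tan2\phi\,\cos\alpha .
\end{equation}
Solutions are always taken in $Q$, so that $\cos2\phi>0$. A solution extends past a finite time unless $\cos2\phi\to0$ there. Since $W$ is even in $t$ and in $\phi$, the reflections in the two axes preserve solution curves. They are induced by the isometries $x\mapsto-x$ and $z_1\leftrightarrow z_2$.

\subsection{The phase}
Along a solution of \eqref{Eq: ODE}, put
\[
J=\cos2\phi\,\cos\alpha,\qquad \zeta=\cos2\phi\,\sin\alpha+i\sin2\phi,\qquad\text{so that}\quad J^2+|\zeta|^2=1 .
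\]

\begin{lemma}\label{Lem: phase}
We have
\begin{equation}\label{Eq: J}
J'=-3\tanh t\,\cos2\phi\,\sin^2\alpha .
\end{equation}
If $\zeta(0)$ is real and positive, then $\zeta=|\zeta|e^{i\omega}$ never vanishes, and its continuous phase $\omega$, normalized by $\omega(0)=0$, satisfies
\begin{equation}\label{Eq: phase}
\tfrac12\leq\omega'\leq\tfrac72,\qquad (\log|\zeta|)'\leq3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $p=3\tanh t\cos\alpha\in[-3,3]$. By \eqref{Eq: ODE},
\begin{align*}
J'&=-2\sin2\phi\sin\alpha\cos\alpha-\alpha'\cos2\phi\sin\alpha=-3\tanh t\cos2\phi\sin^2\alpha,\\
(\re\zeta)'&=-2\sin2\phi\sin^2\alpha+\alpha'\cos2\phi\cos\alpha=-2\sin2\phi+p\re\zeta .
\end{align*}
Also $(\sin2\phi)'=2\re\zeta$. Hence $\zeta'=2i\zeta+p\re\zeta$, which is \eqref{Eq: oscillator} for $y=\sin2\phi$. This equation is linear over $\mb R$, so $\zeta$ has no zero. Dividing by $\zeta$ gives $\omega'=2-p\sin\omega\cos\omega$ and $(\log|\zeta|)'=p\cos^2\omega$.
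\end{proof}

\subsection{Regularity at the singular orbits}
Set $r=\frac\pi4-\phi$ and $w=re^{i\theta_2}$. Then $(t,\theta_1,w)$ are smooth coordinates on $\{z_1\neq0\}\subset\mb S^4$, in which $\{z_2=0\}$ is $\{w=0\}$.

\begin{lemma}\label{Lem: cap}
Suppose that a solution $\gamma$ of \eqref{Eq: ODE} has $\phi\to\frac\pi4$ as $s\uparrow\ell<\infty$, and $\sin\alpha>0$ near $\ell$. Then, near this end, $\Sigma_{\overline\gamma}$ is a minimal graph $t=f(|w|)$, and $f(|w|)$ is smooth across $w=0$.
\end{lemma}

\begin{proof}
Since $r'=-\sin\alpha<0$, we may write $t=f(r)$ near the end. Let $h=\lim_{s\uparrow\ell}\tanh t$. As $J=\sin2r\cos\alpha\to0$, integrating \eqref{Eq: J} with respect to $r$ gives
\[
\cos\alpha=\frac{3}{\sin2r}\int_0^r\tanh t\,\sin\alpha\,\sin2\rho\;d\rho .
\]
The right-hand side is $O(r)$, so $\sin\alpha\to1$. The same formula now gives $r^{-1}\cos\alpha\to\frac32h$, and then \eqref{Eq: ODE} gives $\alpha'\to\frac32h$. Therefore
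\[
\frac{f_r}{r}=-\frac{\cot\alpha}{r}\qquad\text{and}\qquad f_{rr}=-\frac{\alpha'}{\sin^3\alpha}
\]
both tend to $-\frac32h$. These are the eigenvalues of the Hessian of $w\mapsto f(|w|)$, which is thus $C^2$ across $w=0$. By continuity, its graph is minimal there as well. Finally, a $C^2$ solution of a quasilinear elliptic equation with smooth coefficients is smooth, by repeated use of \cite[Theorem 6.17]{GT}.
\end{proof}

\section{Spherical Bernstein problem in $\mb S^4$}\label{Sec: proof}

Theorem \ref{Thm: main} is the union of the three propositions below.

\subsection{Minimal hyperspheres in $\mb S^4$}

\begin{proposition}\label{Prop: sphere}
There is an embedded $T^2$-invariant minimal $S^3$ in $\mb S^4$ that is not an equator.
\end{proposition}

\begin{proof}
For $a\in(0,\frac\pi2)$, solve \eqref{Eq: ODE} with $(t,\phi,\alpha)(0)=(0,0,a)$, so that $\zeta(0)=\sin a$. Let $[0,\ell)$, $\ell=\ell(a)$, be the largest interval on which the solution exists and $J>0$. On it $t'=J/\cos2\phi>0$, so $t\geq0$. By \eqref{Eq: J}, $J$ is nonincreasing, and hence $|\zeta|\geq\sin a$.

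\medskip
{\bf Step 1.} {\it The time $\ell$ is finite.}

Otherwise, let $c=3\tanh t(1)\sin^2a>0$. For $s\geq1$, \eqref{Eq: J} and \eqref{Eq: phase} give
\[
-J'\ \geq\ 3\tanh t\,(\re\zeta)^2\ \geq\ c\cos^2\omega\ \geq\ \tfrac27c\,\omega'\cos^2\omega .
\]
Since $\omega\to\infty$, this forces $J\to-\infty$, which is absurd.

\medskip
{\bf Step 2.} {\it There are arbitrarily small $a$ for which $|\phi|\to\frac\pi4$ as $s\uparrow\ell$.}

Suppose that no $a$ in some interval $(0,\epsilon)$ has this property. Each of these solutions then extends past $\ell$, and $J(\ell)=0$ by maximality. So $\cos\alpha(\ell)=0$, and at $s=\ell$ we have
\[
J'=-3\tanh t\cos2\phi<0,\qquad \re\zeta=\pm\cos2\phi\neq0 .
\]
The first inequality says that $\ell$ is a simple first zero of $J$. Hence $\ell(a)$ and the final phase $\Omega(a)=\omega(\ell(a))$ are continuous in $a$. The second says that $\Omega$ omits $\frac\pi2+\pi\mb Z$. By the intermediate value theorem, $\Omega$ is bounded on $(0,\epsilon)$. On the other hand, \eqref{Eq: phase} gives $1=|\zeta(\ell)|\leq e^{3\ell}\sin a$, so
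\[
\Omega(a)\geq\frac{\ell(a)}2\geq\frac16\log\frac1{\sin a}\longrightarrow\infty\qquad\text{as }a\to0 .
\]
This is a contradiction.

\medskip
{\bf Step 3.} {\it The lift is a non-equatorial hypersphere.}

Fix $a$ as in Step 2, so that $\phi\to\pm\frac\pi4$ and $\zeta\to\pm i$. As $\omega$ is strictly increasing, $\pm\re\zeta>0$ near $\ell$, that is, $\pm\sin\alpha>0$. After reflecting in the $t$-axis if necessary, Lemma \ref{Lem: cap} applies to this end.

By uniqueness, the solution extends to $(-\ell,\ell)$ with $t$ and $\phi$ odd. Its closure $\gamma$ is a centrally symmetric arc joining the two boundary lines of $Q$. It is embedded because $t$ is strictly increasing. Choose a regular parametrization $\gamma:[0,\frac\pi2]\to\overline Q$ with $\phi(\gamma(r))=\frac\pi4-r$ near both ends. By Lemma \ref{Lem: cap} and the symmetry,
\[
(\cos r\,e^{i\theta_1},\ \sin r\,e^{i\theta_2})\longmapsto F(\gamma(r),\theta_1,\theta_2)
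\]
is a smooth minimal embedding of $\mb S^3$ with image $\Sigma_\gamma$.

The normal vector of an $S^1$-invariant equator is fixed by $S^1$, so the only such equator is $\{x=0\}$. Since $x=\tanh t$ is not constant on $\Sigma_\gamma$, it is not an equator.
\end{proof}

\begin{remark}
The proof also recovers Hsiang's infinitely many non-congruent examples. As $a\to0$, the solutions converge to $(s,0,0)$ on compact intervals, so $t(\ell)\to\infty$. The hypersphere is tangent to $\{x=\tanh t(\ell)\}$ along a circle, and so has normal curvature $\pm\sinh t(\ell)$ in the direction of that circle. The curvatures of our examples are therefore unbounded.
\end{remark}

\subsection{Minimal hypertori in $\mb S^4$}

\begin{proposition}\label{Prop: torus}
There is an embedded $T^2$-invariant minimal $T^3$ in $\mb S^4$.
\end{proposition}

\begin{proof}
For $\tau\geq0$, solve \eqref{Eq: ODE} with $(t,\phi,\alpha)(0)=(-\tau,0,\frac\pi2)$, so that $J(0)=0$ and $\zeta(0)=1$.

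\medskip
{\bf Step 1.} {\it For $\tau>0$, the curve reaches $\{t=0\}$ transversally.}

By \eqref{Eq: J}, $J'(0)>0$, and $J$ is nondecreasing while $t<0$. Both $\cos2\phi$ and $t'=\cos\alpha$ are at least $J$ during this time. So the curve stays away from $\partial Q$, and $t$ increases strictly to a simple zero at a finite time $\ell(\tau)\geq\tau$. Hence $\ell(\tau)$ and $\Omega(\tau)=\omega(\ell(\tau))$ are continuous on $(0,\infty)$. By \eqref{Eq: phase}, $\Omega(\tau)\geq\tau/2$.

\medskip
{\bf Step 2.} {\it For small $\tau>0$, we have $\Omega(\tau)<\frac\pi2$.}

For $\tau=0$ the solution is $(0,s,\frac\pi2)$, $0\leq s<\frac\pi4$, with $J=0$ and $\omega=2s$. Let $u=\partial_\tau t$ and $v=\partial_\tau J$ at $\tau=0$. Differentiating $t'=J/\cos2\phi$ and \eqref{Eq: J} gives
\[
u'=\frac{v}{\cos2s},\qquad v'=-3u\cos2s,\qquad u(0)=-1,\quad v(0)=0 .
\]
If $u\leq0$ on $[0,\frac\pi4)$, then $v$ is nondecreasing and is positive for $s>0$. Since $1/\cos2s$ is not integrable at $\frac\pi4$, we get $u\to+\infty$, a contradiction. So $u(s_0)>0$ for some $s_0<\frac\pi4$. For small $\tau>0$ it follows that $t(s_0)>0$, whence $\ell(\tau)<s_0$ and $\Omega(\tau)<\omega(s_0)$. As $\tau\to0$, the last quantity tends to $2s_0<\frac\pi2$.

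\medskip
{\bf Step 3.} {\it Closing the curve.}

By the intermediate value theorem, $\Omega(\tau)=\frac\pi2$ for some $\tau>0$. Then $0<\omega\leq\frac\pi2$ on $(0,\ell]$, so $\phi>0$ there. Moreover $\re\zeta(\ell)=0$, so $\sin\alpha(\ell)=0$. We have found an embedded arc that crosses the quadrant $\{t<0<\phi\}$ from one axis to the other and meets both orthogonally. By uniqueness for \eqref{Eq: ODE}, its reflections in the axes fit together into a smooth simple closed solution curve $\gamma\subset Q$. The lift $\Sigma_\gamma\cong\gamma\times T^2$ is the required hypertorus.
\end{proof}

\subsection{Minimal $S^1\times S^2$ in $\mb S^4$}
The last example is classical.

\begin{proposition}\label{Prop: Clifford}
There is an embedded $T^2$-invariant minimal $S^1\times S^2$ in $\mb S^4$.
\end{proposition}

\begin{proof}
The Clifford hypersurface $\{|z_1|^2=\frac13,\ x^2+|z_2|^2=\frac23\}$ is $T^2$-invariant. Its principal curvatures are $\sqrt2$, $-1/\sqrt2$ and $-1/\sqrt2$, whose sum is zero.
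\end{proof}

\end{document}
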